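\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\FPM}{\textup{\texttt{(FPM)}}}
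\newcommand{\SSt}{\textup{\texttt{(SS)}}}
\newcommand{\NR}{\textup{\texttt{(NR)}}}

\title[Physical measures for forced maps]{Finitude of physical measures for\\ aperiodically forced maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37C40, 37H05, 37C55; Secondary 37C20, 37H30, 60J05}
\keywords{Palis conjecture; physical measures; stochastic stability; stationary noise; quasi-periodic forcing; prevalence}

\begin{document}

\begin{abstract}
We consider continuous maps of a compact manifold whose parameter is driven by an arbitrary non-periodic ergodic system. We prove that for almost every continuous forcing function there are finitely many ergodic physical measures, their basins cover almost every point, and every zero-noise limit is a convex combination of them. No hyperbolicity is assumed, and the driving system needs neither independence, nor mixing, nor positive entropy. For quasi-periodic forcing with $k$ frequencies the same holds for almost every $C^r$ forcing function, provided that $k$ exceeds a constant times $r$ times the dimension. An example shows that the conclusion can fail for every forcing function when $r>k$.
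\end{abstract}

\maketitle

\section{Introduction}

Sinai, Ruelle and Bowen described the long-term behavior of almost every orbit of a uniformly hyperbolic system by finitely many physical measures~\cite{Bowen,Ruelle,Sinai}. Palis conjectured that this description holds for a dense set of all systems, and that it is stable under small noise~\cite{Palis00,Palis05}. Some exceptional systems must be allowed, since infinitely many sinks can coexist in locally generic diffeomorphisms~\cite{Newhouse} and even in locally generic families~\cite{Berger}.

General results in arbitrary dimension have relied on one of two sources of randomness. The first is expansion inside the system. Examples are Tsujii's theorem on partially hyperbolic surface endomorphisms~\cite{Tsujii}, Burguet's theorem on surface diffeomorphisms~\cite{Burguet}, and its extension to higher dimensions by Ben Ovadia and Burguet~\cite{BOB}. The second is independent noise. Brin and Kifer~\cite{BK} and Ara\'ujo~\cite{Araujo00} obtained finitely many physical measures for nondegenerate independent perturbations. Barrientos, Nakamura, Nakano and Toyokawa~\cite{BNNT} showed that, for continuous maps, absolute continuity of the transition probabilities is enough. With Malicet they then treated Markovian noise~\cite{BMNNT}. For independent noise without a density, the results in~\cite{BM,BZ,DD} use contraction or expansion on average.

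The paper~\cite{BNNT} ends its introduction by asking for conditions beyond absolutely continuous noise that give finitely many physical measures, and by asking what remains of its theory when the driving measure is not Bernoulli (Questions~1 and~2 there). Without independence there is no Markov operator on the phase space that governs the statistics. For a forcing of zero entropy, such as a quasi-periodic one, the past even determines the future.

In this paper we show that neither source of randomness is needed for typical forced systems. It is enough that the forcing is not periodic. We obtain both finitude and stochastic stability, for every ergodic non-periodic driving system and in every dimension. A periodic forcing reduces to a single map, so the one driving system we leave out is the one that gives back the original conjecture, which we do not address.

\subsection{Finitude of physical measures \FPM{} and stochastic stability \SSt}

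Let $T$ be a homeomorphism of a compact metric space $\Theta$, preserving an ergodic probability measure $\PP$ without atoms. We write $\theta_t=T^t\theta$ for $t\in\mathbb Z$. Let $M$ be a compact Riemannian manifold without boundary and $m$ its normalized volume. We fix
\begin{itemize}
\item a continuous map $g:\Theta\times M\to M$, the unperturbed system;
\item a smooth map $\Phi:\R^D\times M\to M$ such that $\Phi(\cdot,y)$ is a submersion for every $y\in M$.
\end{itemize}
The basic example is additive forcing, $\Phi(u,y)=y+u$ on $M=\T^D$. A \emph{forcing function} is a continuous map $u:\Theta\to\R^D$. It defines the skew-product
\[
F_u(\theta,x)=\big(T\theta,\ \Phi(u(\theta),g(\theta,x))\big).
\]
The \emph{fiberwise basin} of a probability measure $\mu$ on $\Theta\times M$ is
\[
B_\theta(\mu)=\Big\{x\in M:\ \frac1n\sum_{t=0}^{n-1}\delta_{F_u^t(\theta,x)}\to\mu\ \text{ in the weak* topology}\Big\}.
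\]
For $\varepsilon>0$ we also consider the Markov chain on $\Theta\times M$ in which $u(\theta_t)$ is replaced by $u(\theta_t)+\varepsilon\omega_t$, where the $\omega_t$ are independent and uniformly distributed in the unit ball of $\R^D$. A stationary probability measure of this chain with marginal $\PP$ on $\Theta$ is called \emph{$\varepsilon$-stationary}.

\begin{dfn}
We say that $F_u$ satisfies \FPM{} if it has finitely many ergodic invariant probability measures $\mu_1,\dots,\mu_q$ such that, for $\PP$-almost every $\theta$,
\[
m(B_\theta(\mu_l))>0\quad\text{for every } l,
\qquad\text{and}\qquad
m\big(B_\theta(\mu_1)\cup\dots\cup B_\theta(\mu_q)\big)=1 .
\]
We say that $F_u$ moreover satisfies \SSt{} if every weak* accumulation point of $\varepsilon$-stationary measures, as $\varepsilon\to0$, is a convex combination of $\mu_1,\dots,\mu_q$.
\end{dfn}

Property \SSt{} is the usual notion of stochastic stability in the presence of several physical measures, see~\cite{AA,Araujo01}. Unlike~\cite{BNNT}, we do not ask the $\mu_l$ to be absolutely continuous. This cannot be required here: if the fiber maps are contractions near a point, the attractor is the graph of a function of $\theta$.

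Typicality is understood in the sense of prevalence~\cite{HSY}. Let $E$ be a Banach space of forcing functions. A property holds for \emph{almost every} $u\in E$ if there is a compactly supported probability measure on $E$, positive on every neighborhood of $0$, such that for each $u_0\in E$ the property holds for $u_0+v$ for almost every $v$. Such a property holds on a dense subset of $E$.

\begin{mainthm}\label{thm:A}
Let $(T,\PP)$, $g$ and $\Phi$ be as above. For almost every $u\in C^0(\Theta,\R^D)$, the skew-product $F_u$ satisfies \FPM{} and \SSt.
\end{mainthm}

\begin{rem}
Taking for $T$ a shift, Theorem~\ref{thm:A} covers every ergodic non-periodic stationary noise with values in a compact metric space. It also covers irrational rotations, odometers and Sturmian sequences. The maps $g(\theta,\cdot)$ may be smooth or only continuous, and invertible or not. The measure on $C^0(\Theta,\R^D)$ that we use does not depend on $g$ or $\Phi$.
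\end{rem}

\begin{rem}
If the maps $g(\theta,\cdot)$ and $\Phi(u,\cdot)$ preserve $m$, then each $\mu_l$ is the normalized restriction of $\PP\times m$ to its basin. In this case the physical measures are absolutely continuous, as in~\cite{BNNT}.
\end{rem}

\begin{rem}
For linear cocycles it is known that nonzero Lyapunov exponents are dense over very general bases~\cite{AC,Avila}. Theorem~\ref{thm:A} can be viewed as a nonlinear result of the same kind.
\end{rem}

\subsection{Quasi-periodic forcing}

Let $\Theta=\T^k$, let $\PP$ be the Haar measure and let $T\theta=\theta+\alpha$ be an ergodic translation. We say that $\alpha$ is of \emph{type $\tau$} if
\[
\inf_{n\ge1}\ n^{1/\tau}\operatorname{dist}(n\alpha,0)>0 .
\]
Lebesgue almost every $\alpha$ is of type $\tau$ for every $\tau<k$. For $r>0$ not an integer, $C^r$ denotes the H\"older class.

\begin{mainthm}\label{thm:B}
Let $r>0$ and let $\alpha$ be of type $\tau\ge 2000\,Dr$. For almost every $u\in C^r(\T^k,\R^D)$, the skew-product $F_u$ satisfies \FPM{} and \SSt.
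\end{mainthm}

We made no attempt to optimize the constant. Quasi-periodically forced systems have been studied in depth when the fiber is an interval or a circle, see for instance~\cite{GOPY,Keller,WZJ}. We know of no earlier finitude result over a base of zero entropy that allows arbitrary dynamics in the fibers. Theorem~\ref{thm:B} gives the density predicted by Palis in a class of smooth deterministic systems with no hyperbolicity assumption.

\begin{cor}\label{cor:dense}
Let $r\geq1$ be an integer and $k>4000\,r\dim M$. For almost every $\alpha\in\T^k$, every $C^r$ diffeomorphism of $\T^k\times M$ of the form $(\theta,x)\mapsto(\theta+\alpha,g(\theta,x))$ is a $C^r$ limit of diffeomorphisms of the same form that satisfy \FPM{} and \SSt.
\end{cor}

In particular this applies to the product of a translation with an arbitrary $C^r$ diffeomorphism of $M$, even one with infinitely many sinks.

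\subsection{Random forcing functions}\label{ss:random}

Both theorems follow from one statement about random series. Put
\[
\Lambda_j=2^{10^j},\qquad a_j=\Lambda_j^{-1/(4D)},\qquad H_j=\Lambda_{j+1}^{38}\qquad(j\ge1),
\]
so that $\Lambda_{j+1}=\Lambda_j^{10}$. A \emph{system of bumps} consists, for each \emph{level} $j\geq1$, of finitely many continuous functions $\beta_{j,b}:\Theta\to[0,1]$. We require that the number of bumps of a given level that are nonzero at a given point is bounded by a constant. We consider the following non-recurrence condition.
\begin{enumerate}[leftmargin=1.6cm]
\item[\NR] For all large $j$, the following hold for $\theta$ outside a set of measure at most $\Lambda_{j+1}^{-2}$:
\begin{enumerate}[label=(\roman*)]
\item at each point $\theta_t$ with $|t|\le H_j$, some bump of level $j$ equals $1$;
\item no bump of level $j$ is nonzero at $\theta_t$ for two different $t$ with $|t|\le H_j$.
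\end{enumerate}
\end{enumerate}
Let $w=(w_{j,b})$ be vectors of $\R^D$ whose coordinates are all independent, with density $\varrho(s)=\cos^2(\pi s/2)$ on $[-1,1]$. We write $\bP$ and $\bE$ for the probability and expectation over $w$. Given a forcing function $u_0$, set
\begin{equation}\label{eq:series}
u=u_0+\sum_{j\ge1}u_j,\qquad u_j=a_j\sum_b\beta_{j,b}\,w_{j,b}.
\end{equation}

\begin{mainthm}\label{thm:C}
If the system of bumps satisfies \NR, then for every $u_0$ the skew-product $F_u$ satisfies \FPM{} and \SSt{} for $\bP$-almost every $w$.
\end{mainthm}

Let us explain the proof. During $H_j$ steps, the levels $\geq j$ of~\eqref{eq:series} act exactly as independent noise with a density, and so they define a Markov chain. After that time their values repeat, and only finer and weaker levels remain independent. Thus we have one chain for each level, each valid for a finite time, and the number of its ergodic components could grow with $j$.

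We measure this number by asking how many initial points can still be told apart after a long time. The main step, Lemma~\ref{lem:key}, shows that the chain of level $j+1$ forgets at least as much as the chain of level $j$, with a polynomial delay. The reason is that the final state of a chain with smooth noise depends very little on the noise at most earlier times. So the number stabilizes at some value $N$. From then on each chain has $N$ sharply separated states in almost every fiber, which we call sheets. The sheets form a martingale in $j$, and their limit is an invariant measure of $F_u$ whose ergodic components are the physical measures.

Multiscale random variations of a sampling function have been used for quasi-periodic Schr\"odinger operators by Chan~\cite{Chan} and Chulaevsky~\cite{Chulaevsky}. Random perturbations along orbit segments are basic to the work of Kaloshin and Hunt~\cite{KH}. Dolgopyat, Fayad and Okunev~\cite{DFO} showed that periodically repeated random words of surface maps behave like random compositions for a long finite time. The decomposition into sheets is a quantitative relative of Blackwell's theorem on non-homogeneous chains~\cite{Blackwell}, and we prove it by Doeblin's coupling. The quantity $\delta_N$ of Section~\ref{sec:memory} is the optimal error probability of a code with $N$ words, taken from information theory.

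\subsection{Examples and counterexamples}

One elementary system shows that the hypotheses cannot simply be dropped.

\begin{prop}\label{prop:ex}
Let $M=\R/\mathbb Z$, $D=1$, $g(\theta,x)=-x$ and $\Phi(u,x)=x+u$. In each of the following cases, no measure has a basin of positive $\PP\times m$-measure.
\begin{enumerate}
\item $T$ is the shift on $[0,1]^{\mathbb Z}$, $\PP$ is the product of Lebesgue measures, and $u(\omega)=\omega_0+\omega_1$.
\item $T$ is the translation of $\T^k$ by $\alpha$, where $\alpha$ lies in a set of full measure, and $u$ is any function of class $C^r$ with $r>k$.
\end{enumerate}
\end{prop}

In (1), each value of the noise has a bounded conditional density given all earlier values. So the absolute continuity criterion of~\cite{BNNT} does not extend to correlated noise, and ``almost every'' cannot be replaced by ``every'' in Theorem~\ref{thm:A}. By (2), for fixed $D$ the linear relation between $r$ and $k$ in Theorem~\ref{thm:B} is optimal up to the constant.

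\subsection{Questions}

\begin{question}
Does Theorem~\ref{thm:B} hold under a condition $\tau\geq Cr$ with $C$ independent of the dimension? What is the exact threshold?
\end{question}

\begin{question}
For almost every forcing function, is each $\mu_l$ on its own a limit of $\varepsilon$-stationary measures? Property \SSt{} does not exclude that the noise eventually drives all orbits out of one of the basins.
\end{question}

\subsection{Organization of the paper}
In Section~\ref{sec:levels} we deduce Theorems~\ref{thm:A} and~\ref{thm:B} from Theorem~\ref{thm:C} and introduce the chains. Section~\ref{sec:memory} compares consecutive levels, and Section~\ref{sec:sheets} constructs the sheets. The two parts of Theorem~\ref{thm:C} are proved in Sections~\ref{sec:fpm} and~\ref{sec:ss}. Section~\ref{sec:ex} treats the examples.

\section{Bumps and Markov chains: proof of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:levels}

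\subsection{Reduction to Theorem~\ref{thm:C}}

Suppose that $\sum_j\sup_w\|u_j\|_E<\infty$. Then $w\mapsto\sum_{j\geq1} u_j$ is a continuous map from a compact cube to $E$. Its law has compact support and is positive on every neighborhood of $0$. It therefore suffices to construct bumps that satisfy \NR{} and this summability.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $\PP$ is ergodic and has no atoms, almost every point is non-periodic. Put $\epsilon_j=\Lambda_{j+1}^{-2}/(4H_j+2)$. Choose $\rho_j>0$ such that
\[
\PP\{\theta:\operatorname{dist}(\theta_n,\theta)<\rho_j\ \text{ for some }1\le n\le 2H_j\}<\epsilon_j .
\]
Choose finitely many disjoint compact sets of diameter less than $\rho_j/2$ whose union has measure greater than $1-\epsilon_j$. Take bumps that equal $1$ on these sets and have disjoint supports of diameter less than $\rho_j$. A union bound over $|t|\le H_j$ gives \NR, and $\|u_j\|_{C^0}\le\sqrt D\,a_j$.
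\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix a smooth $\beta:\R^k\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]^k$ and is supported in $(-1,1)^k$. Put $\rho_j=\lceil\Lambda_j^{1/(5Dr)}\rceil^{-1}$ and $\beta_{j,b}(\theta)=\beta((\theta-b)/\rho_j)$ for $b\in\rho_j\mathbb Z^k/\mathbb Z^k$. At each point some bump of level $j$ equals $1$, and at most $2^k$ are nonzero. For $1\le n\le 2H_j$, the distance from $n\alpha$ to $0$ is at least a constant times $\Lambda_j^{-380/\tau}$. Since $380/\tau<1/(5Dr)$, this exceeds the diameter of the supports for large $j$. Thus \NR{} holds with no exceptional set. Finally,
\[
\|u_j\|_{C^r}\le C a_j\rho_j^{-r}\le C\Lambda_j^{-1/(20D)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Embed $M$ in $\R^D$ with $D=2\dim M$, and let $\Pi$ be the retraction of a tubular neighborhood onto $M$. Let $\iota$ be a diffeomorphism from $\R^D$ onto a small ball, with $\iota(0)=0$, and put $\Phi(u,y)=\Pi(y+\iota(u))$. As $u\to0$ in $C^r$, the map $F_u$ tends in $C^r$ to the given diffeomorphism. Apply Theorem~\ref{thm:B} with $\tau=4000\,r\dim M<k$.
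\end{proof}

\subsection{The chain of level $j$}

From now on we are in the setting of Theorem~\ref{thm:C}. The letter $C$ denotes constants that do not depend on $j$, $\theta$ or $w$. We write $\|\nu\|$ for the total variation norm of a signed measure, and $\|K\|=\sup_x\|K(x,\cdot)\|$ for a kernel. Kernels act on measures from the right.

Let $\cF_j$ be the $\sigma$-field generated by the coefficients of levels less than $j$. Write
\[
u_{<j}=u_0+\dots+u_{j-1},\qquad u_{\ge j}=u-u_{<j}.
\]
For fixed $\theta$, the \emph{chain of level $j$} is the non-homogeneous Markov chain on $M$ given by
\[
X_{t+1}=\Phi\big(u_{<j}(\theta_t)+\xi_t,\ g(\theta_t,X_t)\big),
\]
where the $\xi_t$ are independent of each other and of $w$, and $\xi_t$ has the law of $u_{\ge j}(\theta_t)$. We denote by $K^j_{\theta;s,t}$ its transition kernel from time $s$ to time $t$. This kernel is $\cF_j$-measurable, and $K^j_{\theta;s,t}=K^j_{\theta_s;0,t-s}$. A \emph{true orbit} is a sequence $(x_t)$ with $F_u(\theta_t,x_t)=(\theta_{t+1},x_{t+1})$.

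We call $\theta$ \emph{$j$-regular} if conditions (i) and (ii) of \NR{} hold at every level $\ge j$. For large $j$,
\begin{equation}\label{eq:regular}
\PP\{\theta\text{ is not $j$-regular}\}\le2\Lambda_{j+1}^{-2}.
\end{equation}

\begin{lem}\label{lem:basic}
Let $\theta$ be $j$-regular, and consider times in $[-H_j,H_j]$.
\begin{enumerate}
\item We can write $\xi_t=a_jW_t+\zeta_t$, where $W_t$ has density $\varrho^{\otimes D}$ and is independent of $\zeta_t$. Each one-step transition of the chain of level $j$ has a density with respect to $m$ that is bounded by $B_j=C\Lambda_j^{1/4}$.
\item Fix an initial time and an $\cF_j$-measurable initial law. The law of the path of the chain of level $j$ is the conditional expectation, given $\cF_j$, of the law of the path of the chain of level $j+1$. It is also the conditional expectation of the law of the true orbit.
\end{enumerate}
\end{lem}

\begin{proof}
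For (1), let $W_t$ be the coefficient of a bump of level $j$ that equals $1$ at $\theta_t$. The parameter then has a density bounded by $a_j^{-D}=\Lambda_j^{1/4}$, and it stays in a fixed compact set. Since $\Phi(\cdot,y)$ is a submersion, its image has a density bounded by $C\Lambda_j^{1/4}$, uniformly in $y$.

For (2), condition (ii) shows that the vectors $u_{\ge j}(\theta_t)$ at different times involve disjoint sets of coefficients. They are therefore independent of each other and of $\cF_j$. The same is true of the vectors $u_j(\theta_t)$.
\end{proof}

\section{Loss of memory passes to finer levels}\label{sec:memory}

\subsection{The decoding error}
For a Markov kernel $K$ on $M$ and an integer $N\ge1$, define
\[
\delta_N(K)=1-\frac1N\sup\sum_{i=1}^NK(x_i,U_i),
\]
where the supremum is over points $x_1,\dots,x_N$ and Borel partitions $U_1,\dots,U_N$ of $M$. For given points it equals the total mass of the measure $\max_iK(x_i,\cdot)$. Thus $\delta_N(K)$ is small when there are $N$ initial points that can be told apart from the output of $K$.

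All our kernels are weakly continuous in $x$. So the supremum can be computed with points in a countable dense set and a countable family of continuous partitions of unity. Consequently $\delta_N$ is measurable in $(w,\theta)$, and nearly optimal points and partitions can be chosen measurably.

\begin{lem}\label{lem:delta}
For Markov kernels on $M$ the following hold.
\begin{enumerate}
\item $|\delta_N(K)-\delta_N(K')|\le\|K-K'\|$.
\item $\delta_N(K_1KK_2)\ge\delta_N(K)$.
\item $\delta_1(K)=0$. If all $K(x,\cdot)$ have densities bounded by $B$, then $\delta_N(K)\ge1-B/N$.
\end{enumerate}
\end{lem}

\begin{proof}
Items (1) and (3) are immediate. For (2), the functions $\psi_i=K_2(\cdot,U_i)$ are nonnegative and sum to $1$. Hence
\[
\sum_iK_1KK_2(x_i,U_i)\le\sup_{z_1,\dots,z_N}\sum_i\int\psi_i\,dK(z_i,\cdot)\le\sup_{z_1,\dots,z_N}\big\|\max_iK(z_i,\cdot)\big\|.\qedhere
\]
\end{proof}

\subsection{Inserting a block of the coarser chain}

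Let $2\ell\le n\le H_j$. For $0\le t\le n-\ell$ put
\[
K=K^{j+1}_{\theta;0,n},\qquad
K^{[t]}=K^{j+1}_{\theta;0,t}\,K^{j}_{\theta;t,t+\ell}\,K^{j+1}_{\theta;t+\ell,n},
\]
and define
\[
e_j^{\ell,n}(\theta)=\frac1{n-\ell+1}\sum_{t=0}^{n-\ell}\|K-K^{[t]}\| .
\]
By Lemma~\ref{lem:delta}, for every $\theta$ and every $N$,
\begin{equation}\label{eq:descent}
\delta_N(K^{j+1}_{\theta;0,n})\ \ge\ \frac1{n-\ell+1}\sum_{t=0}^{n-\ell}\delta_N(K^j_{\theta_t;0,\ell})-e_j^{\ell,n}(\theta).
\end{equation}

\begin{lem}\label{lem:key}
If $\theta$ is $j$-regular, then $\bE\,e_j^{\ell,n}(\theta)\le C\,\ell\, n^{-1/2}\Lambda_{j+1}^{3/4}$.
\end{lem}

\begin{proof}
Write $a=a_{j+1}$ and $B=B_{j+1}$. We regard $K$ as a function of the vectors $v_s=u_{<j+1}(\theta_s)$, $0\le s<n$. By Lemma~\ref{lem:basic}(1) at level $j+1$, the parameter at time $s$ is $v_s+aW_s+\zeta_s$. A shift of $v_s$ is therefore a shift of the density of $W_s$. Since $\varrho$, extended by zero, is of class $C^1$, the kernel $K$ is a $C^1$ function of $v_s$ in norm. Let $\partial_s$ denote the derivative with respect to any fixed coordinate of $v_s$.

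\begin{claim}\label{claim:bessel}
For all values of the $v_s$, we have $\sum_{s=0}^{n-1}\|\partial_sK\|\le Cn^{1/2}\Lambda_{j+1}^{3/4}$.
\end{claim}

\begin{proof}
Each term is at most $C/a$, which takes care of $s=0$ and $s=n-1$. Let $\kappa(x,y)\le B$ be the transition density of the last step. The chain started at $z$ at time $1$ has at time $n$ the density
\[
G(z,y)=\mathbb E\,\kappa(X_{n-1},y),
\]
where $\mathbb E$ is the expectation over the noise of the chain. For $1\le s\le n-2$, differentiating the density of $W_s$ gives
\[
\partial_sG(z,y)=a^{-1}\,\mathbb E\big[\kappa(X_{n-1},y)\,S_s\big].
\]
Here $S_s$ is the function $-\varrho'/\varrho$ evaluated at the relevant coordinate of $W_s$. The variables $S_s$ are independent and centered, with variance $\int\varrho'^2/\varrho=\pi^2$. By Bessel's inequality,
\[
\sum_{s=1}^{n-2}|\partial_sG(z,y)|^2\le\pi^2B^2a^{-2}\qquad\text{for all }z,y.
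\]
The first step also has a density bounded by $B$. Thus $\|\partial_sK\|\le B\iint|\partial_sG|\,dm\,dm$. By the Cauchy--Schwarz inequality,
\[
\sum_{s=1}^{n-2}\|\partial_sK\|\le\pi B^2a^{-1}n^{1/2}.
\]
Since $B\le C\Lambda_{j+1}^{1/4}$ and $a^{-1}\le\Lambda_{j+1}^{1/4}$, the claim follows.
\end{proof}

We also need an elementary Poincar\'e inequality. Let $R$ be the distribution function of $\varrho$. As $\varrho$ is even and increases on $[-1,0]$, we have $R(1-R)\le\varrho$. Let $\Gamma$ be a $C^1$ function on $[-1,1]$ with values in a Banach space, and let $b,b'$ be independent with density $\varrho$. Then
\begin{equation}\label{eq:poincare}
\bE\|\Gamma(b)-\Gamma(b')\|\le2\int\|\Gamma'\|\,R(1-R)\le2\,\bE\|\Gamma'(b)\|.
\end{equation}

Now fix $t$. Since $\theta$ is $j$-regular, each coefficient of level $j$ enters at most one of the vectors $v_s$, and it does so with a factor at most $a_j\leq 1$. Replace all coefficients of level $j$ that enter $v_t,\dots,v_{t+\ell-1}$ by independent copies. The average of the resulting kernel over these copies is exactly $K^{[t]}$.

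Perform the replacement one scalar coordinate at a time. Every intermediate configuration has the law $\bP$, and each time $s$ involves a bounded number of coordinates. Hence~\eqref{eq:poincare} and the triangle inequality give
\[
\bE\|K-K^{[t]}\|\le C\sum_{s=t}^{t+\ell-1}\ \sum_{\text{coordinates}}\bE\|\partial_sK\|.
\]
Average over $t$. Each $s$ occurs for at most $\ell$ values of $t$, and $n-\ell+1\ge n/2$. Claim~\ref{claim:bessel} completes the proof.
\end{proof}

\subsection{The number of sheets}

Put
\[
L_j=\Lambda_j^{12},\qquad d_{N,j}(\theta)=\delta_N(K^j_{\theta;0,L_j}).
\]
The next proposition says that, for a suitable $N$, any $N+1$ points are partly confused after a short time, whereas some $N$ points remain distinguishable for a much longer time.

\begin{prop}\label{prop:N}
For $\bP$-almost every $w$ there are an integer $N\ge1$ and a rational number $c\in(0,1)$ such that
\begin{enumerate}
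\item $\liminf_{j\to\infty}d_{N+1,j}(\theta)>c$ for $\PP$-almost every $\theta$;
\item $\displaystyle\int\delta_N\big(K^j_{\theta;0,\Lambda_{j+1}^{17}}\big)\,d\PP(\theta)\le2\Lambda_{j+1}^{-1}$ for all large $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e_j$ be the sum of the functions $e_j^{\ell,n}$ over the three pairs
\begin{equation}\label{eq:pairs}
(\ell,n)=(L_j,L_{j+1}),\qquad(\Lambda_{j+1}^{17},\Lambda_{j+1}^{38}),\qquad(\Lambda_j^{38},L_{j+1}).
\end{equation}
Each pair satisfies $\ell^2\Lambda_{j+1}^4\le n\le H_j$. Lemma~\ref{lem:key} and~\eqref{eq:regular} give $\bE\int e_j\,d\PP\le C\Lambda_{j+1}^{-5/4}$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $w$,
\[
\sigma_j:=\sum_{i\ge j}\int e_i\,d\PP\le2\Lambda_{j+1}^{-1}\qquad\text{for all large }j.
\]
Fix such a $w$. Then $e_j\to0$ almost everywhere.

Let $\mathsf A_j$ be the operator that averages a function on $\Theta$ over $T^t$, $0\le t\le L_{j+1}-L_j$. For the first pair, \eqref{eq:descent} gives $1-d_{N,j+1}\le\mathsf A_j(1-d_{N,j})+e_j$. Iterating from a level $J$,
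\[
1-d_{N,j+1}\le\mathsf A_j\cdots\mathsf A_J(1-d_{N,J})+\sum_{i=J}^{j-1}\mathsf A_j\cdots\mathsf A_{i+1}e_i+e_j .
\]
Each product of operators here is an average over times in $[0,L_{j+1})$, with weights at most $1/(L_{j+1}-L_j)$. So the right-hand side is at most $e_j$ plus $1+o(1)$ times the Birkhoff average of length $L_{j+1}$ of the integrable function $1-d_{N,J}+\sum_{i\ge J}e_i$. By the ergodic theorem, for all $N$ and $J$,
\begin{equation}\label{eq:liminf}
\liminf_{j\to\infty}d_{N,j}(\theta)\ \ge\ \int d_{N,J}\,d\PP-\sigma_J\qquad\text{for almost every }\theta .
\end{equation}

Consider the integers $N$ such that $\int d_{N,J}\,d\PP\le\sigma_J$ for every $J$. The integer $1$ is one of them. They form a bounded set. Indeed, take $J$ such that $\sigma_J<\frac12$ and the $J$-regular points have measure at least $\frac34$. By Lemma~\ref{lem:delta}(3), $\int d_{N,J}\,d\PP\ge\frac12$ whenever $N\ge3B_J$.

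Let $N$ be the largest of these integers. Then $\int d_{N+1,J}\,d\PP>\sigma_J$ for some $J$, and~\eqref{eq:liminf} gives (1). For (2), integrate~\eqref{eq:descent} for the second pair in~\eqref{eq:pairs} at level $j$, and then for the third pair at level $j+1$. This yields
\[
\int\delta_N\big(K^j_{\theta;0,\Lambda_{j+1}^{17}}\big)\,d\PP\le\int d_{N,j+2}\,d\PP+\int(e_j+e_{j+1})\,d\PP\le\sigma_j .\qedhere
\]
\end{proof}

\section{Sheets}\label{sec:sheets}

There are only countably many pairs $(N,c)$. We fix one, and from now on constants and the meaning of ``large $j$'' may depend on it. Put
\[
\ell_j=\Lambda_jL_j=\Lambda_j^{13},\qquad n_j=\Lambda_j^{16}.
\]

\subsection{Good points}
Given $\theta$ and $j$, a time $t\in\mathbb Z$ is \emph{fast} if $d_{N+1,j}(\theta_t)\ge c$. It is \emph{settled} if at least half of the times $t-bL_j$, $1\le b\le\Lambda_j$, are fast. Define
\[
\gamma_j(\theta)=\max_{n_j\le n\le n_{j+1}}\ \frac1n\,\#\{t\in[-n,n]:\ t\text{ is not settled}\}.
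\]

\begin{dfn}
The point $\theta$ is \emph{$j$-good} if it is $j$-regular, $\gamma_j(\theta)\le\frac1{10}$, and
\[
\delta_N\big(K^j_{\theta;-n_{j+1},n_{j+1}}\big)<\Lambda_j^{-3}.
\]
\end{dfn}

For fixed $\theta$ this is an $\cF_j$-measurable event, which we denote by $\cG_j$.

\begin{lem}\label{lem:good}
Suppose that $w$ satisfies the conclusions of Proposition~\ref{prop:N} with the pair $(N,c)$. Then for almost every $\theta$ we have $\gamma_j(\theta)\to0$, and $\theta$ is $j$-good for all large $j$.
\end{lem}

\begin{proof}
Let $\Theta_J$ be the set where $d_{N+1,j}\ge c$ for all $j\ge J$. Its measure tends to $1$ as $J\to\infty$. By double counting, the number of unsettled times in $[-n,n]$ is at most twice the number of times in $[-2n,n]$ that are not fast, provided $n\geq\ell_j$. The ergodic theorem for $T$ and $T^{-1}$ gives $\limsup_j\gamma_j\le6\,\PP(\Theta\setminus\Theta_J)$ almost everywhere, for every $J$. So $\gamma_j\to0$.

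Since $2n_{j+1}\le\Lambda_{j+1}^{17}$, Proposition~\ref{prop:N}(2) and Lemma~\ref{lem:delta}(2) show that the condition on $\delta_N$ fails on a set of measure at most $2\Lambda_j^{-7}$. Together with~\eqref{eq:regular}, the Borel--Cantelli lemma concludes the proof.
\end{proof}

\subsection{Coupling with the sheets}\label{ss:coupling}

In the rest of this section $j$ is large and $\theta$ is $j$-good. We write $K_{s,t}=K^j_{\theta;s,t}$ and $\eta=\Lambda_j^{-3}$. Choose points $x_1,\dots,x_N$ and a partition $U_1,\dots,U_N$, measurably in $\theta$ and $\cF_j$, such that
\[
K_{-n_{j+1},n_{j+1}}(x_i,U_i)\ge1-N\eta\qquad\text{for each }i.
\]
Let $Z^i$ be the chain of level $j$ started at $x_i$ at time $-n_{j+1}$, and let $m^i_t$ be its law at time $t$. We call these laws the \emph{sheets} of level $j$. For $|t|\le n_{j+1}$ put
\[
h^i_t(x)=K_{t,n_{j+1}}(x,U_i),\qquad V^i_t=\{h^i_t>\tfrac12\}.
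\]
The sets $V^1_t,\dots,V^N_t$ are disjoint. The process $1-h^i_t(Z^i_t)$ is a nonnegative martingale with mean at most $N\eta$. In particular,
\begin{equation}\label{eq:V}
m^i_t(V^i_t)\ge1-2N\eta .
\end{equation}

\begin{lem}\label{lem:sheets}
In \textup{(1)} and \textup{(2)}, let $t\le n_{j+1}$ be settled and let $-n_{j+1}\le s\le t-\ell_j$.
\begin{enumerate}
\item A chain $X$ of level $j$, started at time $s$ with any law, can be coupled with $Z^1,\dots,Z^N$ so that, with probability at least $1-C\eta$, it coincides with one of them from time $t$ on.
\item $\int\|K_{s,t}(z,\cdot)-m^i_t\|\,dm^i_s(z)\le C\eta$ for each $i$.
\item Let $-n_{j+1}\le s\le-n_j$. Let $\nu_1,\dots,\nu_N$ be probability measures and $V_1,\dots,V_N$ disjoint sets with $\nu_iK_{s,0}(V_i)\ge1-e$ for each $i$. Then there is a permutation $\pi$ such that
\[
\|\nu_iK_{s,0}-m_0^{\pi(i)}\|\le C(e+\eta)\qquad\text{for each }i.
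\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Doob's inequality, with probability at least $1-C\eta$ we have $h^i_{t'}(Z^i_{t'})\ge1-c/4$ for all $i$ and all $|t'|\leq n_{j+1}$.

Let $t'$ be one of the fast times $t-bL_j$, $1\le b\le\Lambda_j$. Take points $z_i$ with $h^i_{t'}(z_i)\ge1-c/4$, and an arbitrary point $z$. Write
\[
\lambda=K_{t',t'+L_j}(z,\cdot),\qquad\lambda_i=K_{t',t'+L_j}(z_i,\cdot),\qquad V^i=V^i_{t'+L_j}.
\]
Markov's inequality gives $\lambda_i(V^i)\ge1-c/2$. Since $t'$ is fast and the $V^i$ are disjoint,
\begin{align*}
(N+1)(1-c)&\ge\|\max(\lambda,\lambda_1,\dots,\lambda_N)\|\\
&\ge1+\sum_i(\lambda_i-\lambda)^+(V^i)\ \ge\ 1+N(1-\tfrac c2)-\sum_i\|\lambda\wedge\lambda_i\| .
\end{align*}
Hence $\|\lambda\wedge\lambda_i\|\ge c/2$ for some $i$.

We now build the coupling. Suppose that at such a time $t'$ the chain $X$ has not yet merged, and all the $Z^i$ satisfy the above bound. We then use a maximal coupling of $X_{t'+L_j}$ with the corresponding $Z^i_{t'+L_j}$, and fill in the intermediate steps with their conditional laws. At all other times, chains that have not merged move independently. Once merged, they move together. Each chain keeps its law. There are at least $\Lambda_j/2$ fast times, so the probability of not merging by time $t$ is at most $C\eta+(1-c/2)^{\Lambda_j/2}\le C\eta$.

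(2) Apply (1) to the chain started at $z$. If $X$ merges with some $Z^l$, $l\ne i$, then either $X_{n_{j+1}}\notin U_i$ or $Z^l_{n_{j+1}}\notin U_l$. So $X_t\ne Z^i_t$ has probability at most $C\eta+1-h^i_s(z)$. Integrate over $z$.

(3) Since $\gamma_j\le\frac1{10}$, there are settled times $t_1,t_2$ with $s+\ell_j\le t_1\le t_2-\ell_j$ and $t_2\le0$. Apply (1) up to time $t_1$, and (2) from $t_1$ to $t_2$. It follows that $\nu_iK_{s,0}$ is within $C\eta$ of a convex combination $\sum_lp_{il}\,m^l_0$.

Put $e'=e+C\eta$. We may assume $e'<\frac12$, since otherwise the conclusion is trivial. We have $\sum_lp_{il}\,m_0^l(V_i)\ge1-e'$. So for each $i$ there is $\pi(i)$ with $m_0^{\pi(i)}(V_i)\ge1-e'$. As the $V_i$ are disjoint, $\pi$ is a permutation, and $m_0^l(V_i)\le e'$ for $l\ne\pi(i)$. Therefore $p_{i\pi(i)}\ge1-2e'$.
\end{proof}

\subsection{Time averages along the sheets}

Let $(\varphi_p)_{p\ge1}$ be dense in the unit ball of $C(\Theta\times M)$. The norm
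\[
\|\nu\|_*=\Big(\sum_p2^{-p}\nu(\varphi_p)^2\Big)^{1/2}
\]
metrizes the weak* topology on probability measures, and $\|\nu\|_*\le\|\nu\|$. For a path $\mathbf x=(x_t)_{t\ge0}$ put
\[
E_n(\mathbf x)=\frac1n\sum_{t=0}^{n-1}\delta_{(\theta_t,x_t)},\qquad Y^i_j(n)=\mathbb E\,E_n(Z^i).
\]
Define the sets of paths
\begin{gather*}
\cT^i_j=\Big\{\mathbf x:\ \|E_n(\mathbf x)-Y^i_j(n)\|_*\le\tfrac1j+4\gamma_j\ \text{ for all }n_j\le n\le n_{j+1}\Big\},\\
\cT_j=\cT^1_j\cup\dots\cup\cT^N_j .
\end{gather*}
They are closed, $\cF_j$-measurable, and depend only on the times $0\le t<n_{j+1}$.

\begin{lem}\label{lem:track}
The path $Z^i$ belongs to $\cT^i_j$ with probability at least $1-\Lambda_j^{-2}$. A chain of level $j$ started at time $0$ with any law belongs to $\cT_j$ with probability at least $1-\Lambda_j^{-2}$.
\end{lem}

\begin{proof}
Let $E'_n$ be defined as $E_n(Z^i)$, but keeping only the settled times in the sum. Then $\|E_n(Z^i)-E'_n\|\le\gamma_j$ for $n_j\le n\le n_{j+1}$. Suppose that $t$ is settled and $0\le s\le t-\ell_j$. By Lemma~\ref{lem:sheets}(2), the covariance of $\varphi_p(\theta_s,Z^i_s)$ and $\varphi_p(\theta_t,Z^i_t)$ is at most $C\eta$ in absolute value. Thus
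\[
\mathbb E\|E'_n-\mathbb EE'_n\|_*^2\le C(\ell_j/n+\eta)\le C\eta .
\]

Choose $O(j\log\Lambda_j)$ integers from $n_j$ to $n_{j+1}$ with consecutive ratios at most $1+\frac1{20j}$. Apply Chebyshev's inequality at each of them with tolerance $\frac1{4j}$. Between consecutive ones, $E'_n$ and its mean each vary by at most $\frac1{10j}$. Hence, outside an event of probability $Cj^3\eta\log\Lambda_j$,
\[
\|E_n(Z^i)-Y^i_j(n)\|_*\le\tfrac1{2j}+2\gamma_j\qquad\text{for all $i$ and all }n_j\le n\le n_{j+1}.
\]
This proves the first assertion.

There is a settled time $t\in[\ell_j,\ell_j+\gamma_jn_j]$. By Lemma~\ref{lem:sheets}(1), with probability at least $1-C\eta$ the given chain coincides with some $Z^i$ from time $t$ on. The two empirical measures then differ by at most $2t/n_j\le2\gamma_j+2\eta$. This proves the second assertion.
\end{proof}

\section{Finitude of physical measures: proof of Theorem~\ref{thm:C}, first part}\label{sec:fpm}

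Let $\Omega$ be the set of pairs $(w,\theta)$ such that $\gamma_j(\theta)\to0$ and $\theta$ is $j$-good for all large $j$. By Proposition~\ref{prop:N} and Lemma~\ref{lem:good}, almost every $w$ admits a pair $(N,c)$ for which $(w,\theta)\in\Omega$ for almost every $\theta$. So it suffices to prove the theorem for almost every $w$ that has this property with our fixed pair. The estimates below are made for fixed $\theta$, and Fubini's theorem then exchanges the roles of $w$ and $\theta$.

\subsection{The sheets form a martingale}

On $\cG_j$, let $Q^i_j$ be the law of the path $(Z^i_t)_{t\ge0}$ of level $j$, and put $Q_j=\frac1N\sum_iQ^i_j$.

\begin{lem}\label{lem:mart}
For large $j$ there is an $\cF_{j+1}$-measurable permutation $\pi_j$, defined on $\cG_j\cap\cG_{j+1}$, with the following property. If $\Psi$ is an $\cF_j$-measurable function of $(x_0,\dots,x_{n_{j+1}})$ with values in $[0,1]$, then on $\cG_j$
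\[
\bE\big[1_{\cG_{j+1}}\,Q^{\pi_j(i)}_{j+1}(\Psi)\ \big|\ \cF_j\big]\le Q^i_j(\Psi)+C\Lambda_j^{-3}.
\]
\end{lem}

\begin{proof}
Let $x_i$ and $V^i_0$ be the points and sets of level $j$ from Section~\ref{ss:coupling}. Let $\widetilde Q^i$ be the law, from time $0$ on, of the chain of level $j+1$ started at $x_i$ at time $-n_{j+1}$. By Lemma~\ref{lem:basic}(2),
\[
\bE[\widetilde Q^i(\Psi)\mid\cF_j]=Q^i_j(\Psi).
\]
By the same lemma and~\eqref{eq:V}, the number $e=\sum_i\widetilde Q^i\{x_0\notin V^i_0\}$ satisfies $\bE[e\mid\cF_j]\le C\Lambda_j^{-3}$.

On $\cG_{j+1}$, apply Lemma~\ref{lem:sheets}(3) at level $j+1$ with $s=-n_{j+1}$. It gives a permutation $\pi_j$ such that the initial laws of $\widetilde Q^i$ and $Q^{\pi_j(i)}_{j+1}$ are within $C(e+\Lambda_{j+1}^{-3})$ of each other. The two processes have the same transitions, so the same bound holds for the laws of the paths. Take conditional expectations.
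\end{proof}

\begin{prop}\label{prop:limit}
For almost every $(w,\theta)\in\Omega$, the measures $Q_j$ converge weakly to a probability measure $Q_\theta$ carried by true orbits. For all large $J$ and all $i$,
\begin{equation}\label{eq:charge}
Q_\theta(\cT^i_J)\ge\frac1{2N},\qquad Q_\theta(\cT_J)\ge1-\Lambda_J^{-1}.
\end{equation}
If $\mu_\theta$ denotes the law of $x_0$ under $Q_\theta$, then $\mu=\int\delta_\theta\times\mu_\theta\,d\PP(\theta)$ is $F_u$-invariant.
\end{prop}

\begin{proof}
Fix a large $J$ and a label $i$. On $\cG_J\cap\dots\cap\cG_j$ define labels by $i_J=i$ and $i_{l+1}=\pi_l(i_l)$. Let $\Psi$ be as in Lemma~\ref{lem:mart} at level $J$. By that lemma,
\begin{equation}\label{eq:super}
1_{\cG_J\cap\dots\cap\cG_j}\,Q_j^{i_j}(\Psi)+C\sum_{l\ge j}\Lambda_l^{-3},\qquad j\ge J,
\end{equation}
is a nonnegative supermartingale. It therefore converges almost surely.

The map $i\mapsto i_j$ is a permutation. Summing over $i$, and letting $\Psi$ run over a countable dense family of continuous cylinder functions, we see that $Q_j$ converges weakly almost everywhere on $\Omega$. The parameters of the chain of level $j$ differ from $u(\theta_t)$ by at most $Ca_j$. So the limit is carried by true orbits.

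Next let $\Psi$ be the indicator function of the complement of $\cT^i_J$ on $\cG_J$, and $0$ otherwise. By Lemma~\ref{lem:track}, the initial value of~\eqref{eq:super} is at most $2\Lambda_J^{-2}$. So it ever reaches $\Lambda_J^{-1}$ with probability at most $2\Lambda_J^{-1}$, which is summable in $J$. Almost everywhere on $\Omega$ we thus have
\[
Q_j^{i_j}(\cT^i_J)\ge1-\Lambda_J^{-1}\qquad\text{for all large $J$, all $j\ge J$ and all $i$}.
\]
The sets $\cT^i_J$ are closed, so~\eqref{eq:charge} follows in the limit.

Finally, suppose that $\theta$ and $T\theta$ are both $j$-good. Apply Lemma~\ref{lem:sheets}(3) at $T\theta$ with $s=-n_{j+1}$. For $\nu_i$ take the sheets of $\theta$ at time $1-n_{j+1}$, and for $V_i$ take the sets $V^i_1$ of $\theta$. By~\eqref{eq:V}, the sheets of $\theta$ at time $1$ agree with the sheets of $T\theta$ at time $0$, up to a permutation and an error $C\Lambda_j^{-3}$. Letting $j\to\infty$, we find that the fiber map at $\theta$ sends $\mu_\theta$ to $\mu_{T\theta}$.
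\end{proof}

\subsection{The ergodic components}

We now fix a typical $w$ and identify a point $x$ with its true orbit. By the ergodic theorem, for almost every $\theta$ and $\mu_\theta$-almost every $x$, the measures $E_n(x)$ converge to an ergodic measure $E_\infty(\theta,x)$. The law of $E_\infty(\theta,\cdot)$ under $\mu_\theta$ is a $T$-invariant function of $\theta$. So it is almost everywhere equal to one measure $\mathcal L$, the ergodic decomposition of $\mu$.

\begin{lem}\label{lem:atoms}
The measure $\mathcal L$ is carried by finitely many ergodic measures $\mu_1,\dots,\mu_q$, with $q\le N$ and each of positive weight. For almost every $\theta$ and all large $J$ there is a surjection $i\mapsto l(J,i)$ from $\{1,\dots,N\}$ onto $\{1,\dots,q\}$ such that
\begin{equation}\label{eq:near}
\max_i\ \sup_{\mathbf x\in\cT^i_J}\ \max_{n_J\le n\le n_{J+1}}\|E_n(\mathbf x)-\mu_{l(J,i)}\|_*\longrightarrow0\qquad\text{as }J\to\infty .
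\end{equation}
\end{lem}

\begin{proof}
Fix a typical $\theta$. By Egorov's theorem there are $\lambda_J\to0$ such that the sets
\[
G_J=\{x:\ \|E_n(x)-E_\infty(\theta,x)\|_*\le\lambda_J\ \text{ for all }n\ge n_J\}
\]
satisfy $\mu_\theta(G_J)\ge1-\lambda_J$. If $x\in G_J\cap\cT^i_J$, then $E_\infty(\theta,x)$ is within $\lambda_J+\frac1J+4\gamma_J$ of $Y^i_J(n_J)$. By~\eqref{eq:charge}, the measure $\mathcal L$ gives mass $1-o(1)$ to a union of $N$ balls of radius $o(1)$. Hence its support has at most $N$ points.

For large $J$, the first inequality in~\eqref{eq:charge} shows that $\cT^i_J$ contains a point of $G_J$ with limit $\mu_l$, for some $l=l(J,i)$. This gives~\eqref{eq:near}. Conversely, the set of points with limit $\mu_l$ has positive $\mu_\theta$-measure, so it meets $G_J\cap\cT_J$ for large $J$. Since the $\mu_l$ are distinct, every $l$ is of the form $l(J,i)$.
\end{proof}

\begin{proof}[Proof of \FPM]
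The ranges $[n_J,n_{J+1}]$ and $[n_{J+1},n_{J+2}]$ have a common point. So~\eqref{eq:near} has the following consequence, for almost every $\theta$ and all large $J$:
\begin{equation}\label{eq:converge}
\text{if $\mathbf x\in\cT^i_J$ and $\mathbf x\in\cT_j$ for all $j>J$, then $E_n(\mathbf x)\to\mu_{l(J,i)}$.}
\end{equation}
Indeed, once the error in~\eqref{eq:near} is less than half the minimal distance between the $\mu_l$, the index cannot change from one level to the next.

By Lemmas~\ref{lem:basic}(2) and~\ref{lem:track}, on $\cG_j$ we have
\begin{equation}\label{eq:true}
\bE\big[\nu\{x:\ x\notin\cT_j\}\ \big|\ \cF_j\big]\le\Lambda_j^{-2}
\end{equation}
for every $\cF_j$-measurable probability measure $\nu$ on $M$. Take $\nu=m$. By the Borel--Cantelli lemma, for almost every $(w,\theta)\in\Omega$, the orbit of $m$-almost every $x$ lies in $\cT_j$ for all large $j$. By~\eqref{eq:converge}, the basins cover $M$ up to a null set.

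It remains to show that each basin has positive measure. On $\cG_J$, let $\nu$ be the sheet of level $J$ with label $i$ at time $0$. It is absolutely continuous by Lemma~\ref{lem:basic}(1). Let $b_{J,i}$ be the $\nu$-measure of the set of $x$ such that $x\notin\cT^i_J$, or $x\notin\cT_j$ for some $j>J$ for which $\cG_j$ holds. Lemmas~\ref{lem:basic}(2) and~\ref{lem:track}, together with~\eqref{eq:true}, give
\[
\bE[1_{\cG_J}b_{J,i}]\le\sum_{j\ge J}\Lambda_j^{-2}.
\]
This is summable in $J$. So almost everywhere on $\Omega$ we have $b_{J,i}\le\frac12$ for all large $J$ and all $i$. By~\eqref{eq:converge}, $\nu(B_\theta(\mu_{l(J,i)}))\ge\frac12$, and hence $m(B_\theta(\mu_{l(J,i)}))>0$. Every $l$ is of the form $l(J,i)$, so the proof is complete.
\end{proof}

\section{Stochastic stability: proof of Theorem~\ref{thm:C}, second part}\label{sec:ss}

Fix a continuous function $\varphi$ on $\Theta\times M$ with $|\varphi|\le1$. For $\varepsilon\in[0,1]$, add the independent noise $\varepsilon\omega_t$ to the parameter of the chain of level $j$, and put
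\[
S^\varepsilon_j(\theta)=\sup_{x\in M}\ \mathbb E\Big[\frac1{n_j}\sum_{t=0}^{n_j-1}\varphi(\theta_t,X_t)\ \Big|\ X_0=x\Big].
\]
Lemma~\ref{lem:basic} remains valid when the same noise is added to all the chains and to the true orbit.

\begin{lem}\label{lem:ss}
For almost every $w$, the following hold for all large $j$.
\begin{enumerate}
\item $\int S^\varepsilon_{j+1}\,d\PP\le\int S^\varepsilon_j\,d\PP+3\Lambda_j^{-1}$ for every $\varepsilon\in[0,1]$.
\item $\nu(\varphi)\le\int S^\varepsilon_j\,d\PP+3\Lambda_j^{-1}$ for every $\varepsilon\in[a_{j+1},1]$ and every $\varepsilon$-stationary measure $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat both cases together. By the \emph{fine chain} we mean the noisy chain of level $j+1$ in case (1), and the true orbit with noise $\varepsilon$ in case (2). Let $S(\theta)$ be the supremum over $x$ of the expected average of $\varphi$ over $n_{j+1}$ steps of the fine chain. In case (1) we have $S=S^\varepsilon_{j+1}$. In case (2), stationarity gives $\nu(\varphi)\le\int S\,d\PP$. So it suffices to bound $\int S\,d\PP$.

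First let $\varepsilon$ be a multiple of $\Lambda_{j+1}^{-20}$, with $\varepsilon\ge a_{j+1}/2$ in case (2). Let $\theta$ be $j$-regular. Split the times $1,\dots,n_{j+1}$ into $b_*=n_{j+1}/n_j$ blocks of length $n_j$, and put
\[
\bar S(\theta)=\frac1{b_*}\sum_{b=0}^{b_*-1}S^\varepsilon_j(\theta_{1+bn_j}).
\]
Let $\mathcal A$ be the set of paths on which the average of $\varphi$ over these times exceeds $\bar S(\theta)+\Lambda_j^{-1}$. This set is $\cF_j$-measurable.

For the noisy chain of level $j$, the average over the block with index $b$ has conditional mean at most $S^\varepsilon_j(\theta_{1+bn_j})$, given the past. By Azuma's inequality, $\mathcal A$ has probability at most $\exp(-b_*\Lambda_j^{-2}/8)\le e^{-\Lambda_j}$, for any law at time $1$.

Let $p(\theta)$ be the probability of $\mathcal A$ for the fine chain started at time $1$ with law $m$. Put $p(\theta)=0$ if $\theta$ is not $j$-regular. Lemma~\ref{lem:basic}(2) gives $\bE\int p\,d\PP\le e^{-\Lambda_j}$. There are at most $\Lambda_j^{200}+1$ values of $\varepsilon$ to consider. By the Borel--Cantelli lemma, almost surely $\int p\,d\PP\le e^{-\Lambda_j/2}$ for all large $j$ and all these values.

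From any point at time $0$, the law of the fine chain at time $1$ has a density bounded by $C\Lambda_{j+1}^{1/4}$. In case (2) this holds because $\varepsilon\ge a_{j+1}/2$. Hence, for $j$-regular $\theta$,
\[
S(\theta)\le\bar S(\theta)+\Lambda_j^{-1}+\frac2{n_{j+1}}+C\Lambda_{j+1}^{1/4}\,p(\theta).
\]
Integrating and using~\eqref{eq:regular}, we get $\int S\,d\PP\le\int S^\varepsilon_j\,d\PP+2\Lambda_j^{-1}$ for large $j$.

A general $\varepsilon$ is within $\Lambda_{j+1}^{-20}$ of one of the values treated. For $j$-regular $\theta$, such a change moves the law of the parameter at each step by at most $C\Lambda_{j+1}^{-20}/a_{j+1}$ in total variation. For the chains of levels $j$ and $j+1$, this follows from Lemma~\ref{lem:basic}(1), since $\varrho$ is Lipschitz. For the true orbit with noise, it follows from $\varepsilon\ge a_{j+1}$. There are at most $n_{j+1}=\Lambda_{j+1}^{16}$ steps. So $\int S\,d\PP$ and $\int S^\varepsilon_j\,d\PP$ change by $o(\Lambda_j^{-1})$.
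\end{proof}

\begin{proof}[Proof of \SSt]
Take $w$ such that Lemma~\ref{lem:ss} holds for all the functions $\varphi=\varphi_p$. Let $\nu$ be a limit of $\varepsilon$-stationary measures $\nu_\varepsilon$ along a sequence $\varepsilon\to0$. Fix a large $J$. For small $\varepsilon$, choose $j\ge J$ with $a_{j+1}\le\varepsilon$. Lemma~\ref{lem:ss} gives
\[
\nu_\varepsilon(\varphi)\le\int S^\varepsilon_J\,d\PP+3\sum_{i\ge J}\Lambda_i^{-1}.
\]
For fixed $J$, uniform continuity shows that $S^\varepsilon_J\to S^0_J$ uniformly as $\varepsilon\to0$. Letting $\varepsilon\to0$ and then $J\to\infty$, we obtain
\[
\nu(\varphi)\le\limsup_{J\to\infty}\int S^0_J\,d\PP .
\]

By Lemma~\ref{lem:track} and~\eqref{eq:near}, we have $\limsup_JS^0_J(\theta)\le\max_l\mu_l(\varphi)$ for almost every $\theta$. By Fatou's lemma, $\nu(\varphi)\le\max_l\mu_l(\varphi)$. This holds for every $\varphi_p$, and hence for every continuous function. The Hahn--Banach theorem shows that $\nu$ lies in the convex hull of $\mu_1,\dots,\mu_q$. This completes the proof of Theorem~\ref{thm:C}.
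\end{proof}

\section{Examples and counterexamples: proof of Proposition~\ref{prop:ex}}\label{sec:ex}

Here $F_u(\theta,x)=(T\theta,-x+u(\theta))$, which preserves $\PP\times m$. Suppose that $u=v+v\circ T$ almost everywhere, for some measurable $v:\Theta\to\R$. Then $x-v(\theta)$ changes sign under $F_u$. So the function $\cos2\pi(x-v(\theta))$ is invariant, and all its level sets are null.

If some basin had positive measure, the normalized restriction of $\PP\times m$ to it would be invariant. It would also be ergodic, since the Birkhoff averages of all continuous functions are constant on the basin. The invariant function above would then be constant on a set of positive measure, a contradiction.

It remains to find $v$. In case (1), take $v(\omega)=\omega_0$. In case (2), the Borel--Cantelli lemma shows that almost every $\alpha$ has the following property. For every $s>k$ there is $c_s>0$ with
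\[
|1+e^{2\pi i\,n\cdot\alpha}|\ge c_s(1+|n|)^{-s}\qquad\text{for all }n\in\mathbb Z^k .
\]
Choose $s\in(k,r)$. A function $u$ of class $C^r$ belongs to the Sobolev space $H^s(\T^k)$. So the coefficients $\hat v(n)=\hat u(n)/(1+e^{2\pi i\,n\cdot\alpha})$ define a real function $v\in L^2(\T^k)$, and $u=v+v\circ T$. \qed

\end{document}
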